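\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[Induced layered graphs and hypercubes]{Induced layered graphs and hypercubes in locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$r$-layered} if its vertices can be arranged in layers so that edges join only consecutive layers and each vertex has at most $r$ neighbours in the layer before its own.
We prove that if $H$ is $r$-layered, then an $n$-vertex $K_{s,s}$-free graph without an induced copy of $H$ has $O(n^{2-1/(r+2)})$ edges.
The exponent is asymptotically best possible in $r$, and the result extends to subgraphs of $(c,t)$-sparse graphs.
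We also prove the induced analogue of the bound of Janzer and Sudakov for hypercubes.
Both results confirm predictions of a conjecture of Hunter, Milojevi\'c, Sudakov, and Tomon.
\end{abstract}

\maketitle

\section{Introduction}

The Tur\'an number $\ex(n,H)$ records how many edges a graph on $n$ vertices can have without containing $H$.
When $H$ is bipartite, its order of magnitude is rarely known, but it is roughly governed by the degeneracy of $H$.
Recall that $H$ is \emph{$r$-degenerate} if each of its subgraphs has a vertex of degree at most $r$.
Erd\H{o}s conjectured that $\ex(n,H)=O(n^{2-1/r})$ for all $r$-degenerate bipartite $H$.
This holds when all degrees on one side are at most $r$ \cite{AKS,Furedi}, but it was recently disproved for $r=2$ \cite{OpenAI}.
In general, Alon, Krivelevich, and Sudakov \cite{AKS} showed that $\ex(n,H)=O(n^{2-1/(4r)})$.

For the induced problem, let $\ex^*(n,H,s)$ be the largest number of edges of an $n$-vertex $K_{s,s}$-free graph with no induced copy of $H$.
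Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} conjectured that $\ex^*(n,H,s)=O_{H,s}(\ex(n,H))$ for every connected bipartite $H$.
They obtained induced versions of the classical upper bounds for trees, even cycles, the three-dimensional cube, and graphs with bounded degrees on one side.
Theta graphs and long prisms were treated by Dong, Gao, Li, and Liu \cite{DGLL}.

A wider class of hosts was considered by Fox, Nenadov, and Pham \cite{FNP}.
For $0<c\le1$, a graph $\Gamma$ is \emph{$(c,t)$-sparse} if, whenever $A,B\subseteq V(\Gamma)$ have size at least $t$, at most $(1-c)|A||B|$ of the pairs $(a,b)\in A\times B$ are adjacent.
Every $K_{s,s}$-free graph is $(1/s^2,s)$-sparse, and the definition also covers dense random graphs.
They proved that if the degrees on one side of $H$ are at most $r$, then any subgraph of $\Gamma$ with $C(c,H)t^{1/r}n^{2-1/r}$ edges contains a copy of $H$ that is induced in $\Gamma$.

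Together with the theorem of Alon, Krivelevich, and Sudakov, the conjecture from \cite{HMST} predicts a positive answer to the following.

\begin{problem}\label{problem}
Is there an absolute constant $a>0$ such that $\ex^*(n,H,s)=O_{H,s}(n^{2-a/r})$ for every $r$-degenerate bipartite graph $H$ and every $s$?
\end{problem}

Sheffield \cite{Sheffield} proved such a bound with an exponent of the form $2-\Omega(r^{-4})$.
We do not resolve Problem~\ref{problem} in full.
We resolve it for layered graphs, with the asymptotically optimal constant.
Call $H$ \emph{$r$-layered} if $V(H)$ has a partition $L_1,\dots,L_k$ such that every edge joins two consecutive parts and every vertex of $L_j$ has at most $r$ neighbours in $L_{j-1}$.
Such graphs are bipartite and $r$-degenerate, and they may have arbitrarily large degrees on both sides.
Examples are Cartesian products of $r$ trees, $r$-blow-ups of trees, and cover graphs of graded posets in which each element covers at most $r$ others.

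\begin{theorem}\label{thm:layered}
For every $r\ge1$, every $r$-layered graph $H$ and every $0<c\le 1$, there is $C>0$ with the following property.
If $t\ge1$ and $\Gamma$ is a $(c,t)$-sparse graph on $n$ vertices, then every subgraph of $\Gamma$ with at least
\[
Ct^{\frac1{r+2}}n^{2-\frac1{r+2}}
\]
edges contains a copy of $H$ that is induced in $\Gamma$.
\end{theorem}

For fixed $r$ and $H$, our $C$ is polynomial in $1/c$.
Hence, for $s\ge2$,
\[
\ex^*(n,H,s)\le s^{O_{r,H}(1)}\,n^{2-\frac1{r+2}}.
\]
The number $r+2$ cannot be replaced by anything smaller than $r$.
Indeed, $K_{r,s}$ is $r$-layered, and for large $s$ there are $K_{r,s}$-free graphs with $\Omega(n^{2-1/r})$ edges \cite{ARS}.

Our second result concerns the hypercube $Q_d$.
The results of \cite{HMST} give $\ex^*(n,Q_d,s)=O(n^{2-1/d})$, and Axenovich and Zimmermann \cite{AZ} obtained $o(n^{2-1/d})$ for bipartite hosts.
In the non-induced setting, Janzer and Sudakov \cite{JS} improved the exponent.
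We show that their bound remains valid for induced copies.

\begin{theorem}\label{thm:cube}
For all integers $d\ge3$ and $s\ge2$,
\[
\ex^*(n,Q_d,s)=O_{d,s}\Bigl(n^{2-\frac1{d-1}+\frac1{(d-1)2^{d-1}}}\Bigr).
\]
\end{theorem}

For $d=3$, the stronger bound $O(n^{8/5})$ is in \cite{HMST}, so the new cases are $d\ge4$.

\subsection*{Proof overview.}
In both proofs we take a random homomorphism and show that it is an induced embedding with positive probability.
To exclude unwanted edges, we use a technique that D\v{z}avoronok, Gabsdil, Mylet, Popa, and Shao \cite{DGMPS} applied to even cycles.
One conditions so that two vertices become independent and discards their heavy values.
Sparseness then bounds the probability that they are adjacent (Lemma~\ref{lem:bilinear}).

For layered graphs, the obstacle is that a vertex depends on all its ancestors.
In a greedy embedding, an ancestor might be adjacent to every remaining candidate.
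We therefore build the homomorphism along a random walk $x_0,x_1,\dots$.
A vertex of $L_j$ is a fresh sample from the conditional distribution of $x_j$, given its own parents, the vertices $x_{j-1}$ and $x_{j+1}$, and the entire history up to layer $j-2$.
It then has the same joint distribution with the layers up to $j-2$ as $x_j$ has.
So it suffices to keep the walk away from those layers.
The main estimate (Lemma~\ref{lem:heavy}) shows that the conditioning costs only as much as $r+2$ adjacency constraints, however large the earlier layers are.

Placing a set inside a random neighbourhood is the basic step of dependent random choice \cite{AKS}.
Random walks were used to embed degenerate graphs in \cite{GJN}.
Conditional resampling is familiar from work on Sidorenko's conjecture \cite{CKLL,Szegedy}, and grids were embedded one diagonal at a time in \cite{BJST}.

For hypercubes, we use a uniformly random homomorphism.
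The reflection argument of \cite{JS} bounds the mass of the heavy vertices, and any two non-adjacent vertices of $Q_d$ lie on opposite sides of a mirror.

\subsection*{Notation}
We write $v(G)$, $e(G)$, $\delta(G)$ and $\Delta(G)$ for the order, size, minimum degree and maximum degree of $G$.
We call $G$ \emph{$K$-almost-regular} if $\Delta(G)\le K\delta(G)$.
Two vertices of $\Gamma$ are \emph{separated} if they are distinct and non-adjacent in $\Gamma$.
A \emph{measure} is a non-negative function $\lambda$ on $V(\Gamma)$, and $|\lambda|$ denotes its total mass.
For a set or list $Y$ of vertices, $\lambda^Y$ is the restriction of $\lambda$ to the vertices that are separated from every member of $Y$.
Given a real $m\ge1$, a vertex $a$ is \emph{heavy} for $\lambda$ if $\lambda(a)>1/m$.
The measure is \emph{$m$-spread} if it has no heavy vertex.

\section{Controlling Heavy Vertices}\label{sec:heavy}

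Here we define the two random homomorphisms and show that their conditional distributions are well spread.
Sparseness plays no role yet.

Let $H$ be $r$-layered with non-empty layers $L_1,\dots,L_k$, and set $L_0=\emptyset$.
The \emph{parents} of $v\in L_j$ are its neighbours in $L_{j-1}$, and we denote the set of them by $P(v)$.
Let $G$ be a graph on at most $n$ vertices with minimum degree $\delta\ge1$.
Put $p(a,b)=1/\deg_G(a)$ if $ab\in E(G)$, and $p(a,b)=0$ otherwise.

We generate a walk $x_0,\dots,x_{k+1}$ in $G$ and a map $\phi\colon V(H)\to V(G)$ in the order
\[
x_0,\ x_1,\ x_2,\ \phi|_{L_1},\ x_3,\ \phi|_{L_2},\ \dots,\ x_{k+1},\ \phi|_{L_k}.
\]
For $-1\le j\le k$, write
\[
F_j=\bigl(x_0,\dots,x_{j+1},\ \phi|_{L_1\cup\dots\cup L_j}\bigr).
\]
In particular, $F_{-1}=(x_0)$ and $F_0=(x_0,x_1)$.
Fix $x_0$ arbitrarily and let $x_1$ be a uniformly random neighbour of $x_0$.
For $j=1,\dots,k$, once $F_{j-1}$ has been generated, perform the following two steps.
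\begin{enumerate}
\item Choose $x_{j+1}$ uniformly among the neighbours of $x_j$.
\item For $v\in L_j$, let $D_v=(F_{j-2},\phi|_{P(v)},x_{j+1})$ and
\[
\mu_v(a)=\PP(x_j=a\mid D_v).
\]
Choose the vertices $\phi(v)$, $v\in L_j$, independently, each according to its distribution $\mu_v$.
\end{enumerate}
The probabilities in the second step refer only to the part of the process that has already been defined.
Given everything generated so far, the rest of the walk is always a simple random walk from its current vertex.

For $v\in L_j$, we also define
\[
\nu_v(a)=\PP\bigl(x_j=a\mid F_{j-2},\phi|_{P(v)}\bigr)
\qquad\text{and}\qquad
Z_v(y)=\sum_a\nu_v(a)p(a,y).
\]
Then $Z_v$ is the conditional distribution of $x_{j+1}$ given $F_{j-2}$ and $\phi|_{P(v)}$.
Both $\nu_v$ and $Z_v$ are determined by $F_{j-1}$.
By Bayes' formula,
\begin{equation}\label{eq:bayes}
\mu_v(a)=\frac{\nu_v(a)\,p(a,x_{j+1})}{Z_v(x_{j+1})}.
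\end{equation}

\begin{lemma}\label{lem:hom}
With probability one, $\phi$ is a homomorphism from $H$ to $G$.
\end{lemma}

\begin{proof}
Let $v\in L_j$ and $u\in P(v)$.
By \eqref{eq:bayes} applied to $u$, the vertex $x_j$ is almost surely a neighbour of $\phi(u)$ in $G$.
Since $D_v$ includes $\phi(u)$, the distribution $\mu_v$ is supported on such neighbours.
\end{proof}

The next lemma is the only place where the exponent $r+2$ arises.
Given $m\ge1$, let
\[
\alpha_v=\sum_{a:\ \mu_v(a)>1/m}\mu_v(a)
\]
be the mass of the heavy vertices of $\mu_v$.

\begin{lemma}\label{lem:heavy}
For every $v\in V(H)$, $m\ge1$ and $0<\eta<1$,
\[
\EE\,\alpha_v\le r\eta+\frac{m\,n^{r+1}}{\eta^r\delta^{r+2}}.
\]
\end{lemma}

\begin{proof}
Let $v\in L_j$.
Since $\mu_v$ is the conditional distribution of $x_j$ given $D_v$, we have $\EE\,\alpha_v=\PP(\mu_v(x_j)>1/m)$.

Let $B$ be the event that $Z_u(x_j)<\eta/n$ for some $u\in P(v)$.
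Each $Z_u$ is a conditional distribution of $x_j$ on at most $n$ vertices, so its values below $\eta/n$ sum to at most $\eta$.
Hence $\PP(B)\le r\eta$.

Now condition on $F_{j-2}$.
This fixes $x_{j-1}$, and it fixes $\nu_u$ and $Z_u$ for all $u\in P(v)$.
Let $x$ be a vertex with $Z_u(x)\ge\eta/n$ for all $u\in P(v)$.
By \eqref{eq:bayes}, the conditional probability that $x_j=x$, $x_{j+1}=y$ and $\phi(u)=a_u$ for all $u\in P(v)$ equals
\begin{equation}\label{eq:joint}
p(x_{j-1},x)\,p(x,y)\prod_{u\in P(v)}\frac{\nu_u(a_u)\,p(a_u,x)}{Z_u(x)}
\le\frac1{\delta^2}\left(\frac{n}{\eta\delta}\right)^{r}\prod_{u\in P(v)}\nu_u(a_u).
\end{equation}
Here we used $|P(v)|\le r$ and $n\ge\eta\delta$.

The values $y$ and $(a_u)_{u\in P(v)}$ determine $\mu_v$, and so they leave at most $m$ heavy choices for $x$.
There are at most $n$ choices for $y$, and the product on the right of \eqref{eq:joint} sums to $1$ over all choices of $(a_u)$.
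Therefore
\[
\PP\bigl(\mu_v(x_j)>1/m\text{ and $B$ fails}\bigm| F_{j-2}\bigr)
\le\frac{mn}{\delta^2}\left(\frac{n}{\eta\delta}\right)^{r}.
\]
Averaging over $F_{j-2}$ and adding $\PP(B)$ finishes the proof.
\end{proof}

We turn to the hypercube, with vertex set $\{0,1\}^d$.
Any two coordinates $i\ne j$ give two \emph{reflections} of $Q_d$,
\[
(z_i,z_j)\mapsto(z_j,z_i)
\qquad\text{and}\qquad
(z_i,z_j)\mapsto(1-z_j,1-z_i).
\]
The \emph{mirror} of a reflection is its set of fixed vertices, namely $\{z_i=z_j\}$ for the first and $\{z_i\ne z_j\}$ for the second.
The remaining vertices form two \emph{sides}, according to the value of $(z_i,z_j)$.
The reflection interchanges the sides, and no edge joins them.

Let $\psi$ be a uniformly random homomorphism from $Q_d$ to a graph with at least one edge.
Given the values of $\psi$ on a mirror, its restrictions to the two sides are independent.
After applying the reflection, they also have the same distribution.
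By symmetry,
\[
q=\PP\bigl(\psi(u)=\psi(u')\bigr)
\]
is the same for all pairs $u,u'$ at distance two.
The following estimate is due to Janzer and Sudakov \cite{JS}, and we include the short argument.

\begin{lemma}\label{lem:collision}
Let $d\ge3$ and $M=2^{d-1}$.
If the target graph $G$ is $K$-almost-regular and has $N$ vertices and $\pi N^2/2>0$ edges, then
\[
q^{4^{d-2}}\le K^MN^{1-M}\pi^{-(d-1)M}.
\]
\end{lemma}

\begin{proof}
Let $f(R)$ be the probability that $\psi$ is constant on $R$.
Suppose that $R$ meets the mirror of a reflection $\tau$ and misses one of its sides.
Given the values on the mirror, the events that $\psi$ is constant on $R$ and that it is constant on $\tau(R)$ are independent and equally likely.
The two sets intersect, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:reflect}
f(R\cup\tau(R))\ge f(R)^2.
\end{equation}

For $2\le i\le d$, let $R_i$ be the set of vectors of even weight that are supported on the first $i$ coordinates.
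Then $f(R_2)=q$.
For $i<d$, apply \eqref{eq:reflect} to $R_i$ with the first reflection in the coordinates $i,i+1$.
This produces $R_{i+1}\setminus\{z:z_i=z_{i+1}=1\}$.
That set meets the mirror of the second reflection, because $i\ge2$, and it misses one side.
Another application of \eqref{eq:reflect} produces $R_{i+1}$.
Thus $f(R_{i+1})\ge f(R_i)^4$, and so $f(R_d)\ge q^{4^{d-2}}$.

At most $N\Delta(G)^M\le N(K\pi N)^M$ homomorphisms are constant on $R_d$.
By Hatami's theorem that hypercubes satisfy Sidorenko's inequality \cite{Hatami}, there are at least $N^{2M}\pi^{dM}$ homomorphisms in total.
Dividing gives the result.
\end{proof}

\section{Technical Lemmas and Proofs of the Main Theorems}\label{sec:proofs}

We first collect the consequences of sparseness that we need.
In Lemmas~\ref{lem:bilinear}--\ref{lem:separated}, $t$ is a positive integer, $\Gamma$ is a $(c,t)$-sparse graph on at least $t$ vertices, and $\theta=c/2$.

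\begin{lemma}[Lemma 2.5, \cite{DGMPS}]\label{lem:bilinear}
If $\lambda$ and $\lambda'$ are $t$-spread measures of mass at most $1$, then
\[
\sum_{(a,b):\ ab\in E(\Gamma)}\lambda(a)\lambda'(b)\le1-c.
\]
\end{lemma}

\begin{proof}
Increase both measures to $t$-spread probability measures.
Each of these is a convex combination of uniform distributions on $t$-element sets.
For two such distributions, the inequality holds by the definition of sparseness.
\end{proof}

Say that a vertex $w$ \emph{blocks} a measure $\lambda$ if $|\lambda^{\{w\}}|<\theta|\lambda|$.

\begin{lemma}\label{lem:block}
If $\lambda$ is $m$-spread and $\theta|\lambda|\ge t/m$, then fewer than $t$ vertices block $\lambda$.
\end{lemma}

\begin{proof}
The probability measure $\lambda/|\lambda|$ takes no value larger than $\theta/t$.
So the neighbourhood of a blocking vertex has probability greater than $1-\theta-\theta/t\ge1-c$.
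If there were $t$ blocking vertices, then the uniform distribution on them, together with $\lambda/|\lambda|$, would contradict Lemma~\ref{lem:bilinear}.
\end{proof}

The next two lemmas are weighted forms of Lemmas 3.1 and 3.2 in \cite{FNP}.

\begin{lemma}\label{lem:avoid}
Let $\lambda$ be a fixed $m$-spread measure with $\theta^\ell|\lambda|\ge t/m$, and let $Y=(y_1,\dots,y_\ell)$ be a random list of vertices.
Let $\xi_i$ be the mass of the heavy vertices in the conditional distribution of $y_i$ given $y_1,\dots,y_{i-1}$.
Then
\[
\PP\bigl(|\lambda^Y|<\theta^\ell|\lambda|\bigr)\le\frac{\ell t}{m}+\sum_{i=1}^\ell\EE\,\xi_i.
\]
\end{lemma}

\begin{proof}
If the event occurs, there is a first $i$ for which $y_i$ blocks $\lambda^{\{y_1,\dots,y_{i-1}\}}$.
Condition on values of $y_1,\dots,y_{i-1}$ for which no blocking has yet occurred.
The current measure then has mass at least $\theta^{i-1}|\lambda|$, so by Lemma~\ref{lem:block} it has fewer than $t$ blocking vertices.
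The conditional probability that $y_i$ is one of them is at most $t/m+\xi_i$.
Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:separated}
Let $\lambda_1,\dots,\lambda_\ell$ be $m$-spread measures of mass at least $\beta$, where $\beta\theta^\ell\ge2\ell t/m$.
Then the set of pairwise separated $\ell$-tuples has mass at least $(\beta\theta^\ell/2)^\ell$ under $\lambda_1\times\dots\times\lambda_\ell$.
\end{lemma}

\begin{proof}
Choose $a_1,\dots,a_\ell$ in turn.
At step $i$, let $Y=\{a_1,\dots,a_{i-1}\}$.
Require $a_i$ to lie in the support of $\lambda_i^Y$ and to block none of the measures $\lambda_j^Y$ with $j>i$.
By induction, $|\lambda_j^Y|\ge\beta\theta^{i-1}$ for all $j\ge i$.
By Lemma~\ref{lem:block}, the second requirement excludes at most $\ell t$ vertices.
The permitted choices for $a_i$ therefore have $\lambda_i$-mass at least $\beta\theta^{i-1}-\ell t/m\ge\beta\theta^\ell/2$.
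Every tuple obtained in this way is pairwise separated.
\end{proof}

We can now show, one layer at a time, that the map $\phi$ is an induced embedding with probability bounded away from zero.

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Rounding $t$ up changes it by a factor of at most two, so we may assume that it is an integer.
Let $h=v(H)$, let $L_1,\dots,L_k$ be the non-empty layers, and let $\theta=c/2$.
Define a decreasing sequence by
\[
\gamma_0=1,\qquad
\gamma_j=\frac{\gamma_{j-1}}2\left(\frac{\gamma_{j-1}\theta^{2h}}{8h}\right)^{h}\quad(1\le j\le k),
\]
and set
\[
\rho=\frac{\gamma_k\theta^{2h}}{12h^2},\qquad
m=\frac t\rho,\qquad
\eta=\frac{\rho}{2r},\qquad
C=\left(\frac{2}{\rho^2\eta^r}\right)^{\frac1{r+2}}.
\]

By repeatedly deleting vertices of small degree from the given subgraph, we obtain a graph $G\subseteq\Gamma$ whose minimum degree $\delta$ satisfies $\delta^{r+2}\ge C^{r+2}tn^{r+1}$.
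As $\delta\le n$, this implies $n\ge\delta\ge C^{r+2}t\ge m\ge t$.
Run the process of Section~\ref{sec:heavy} in $G$.
Each step of the walk has an $m$-spread distribution, and Lemma~\ref{lem:heavy} gives
\begin{equation}\label{eq:rho}
\EE\,\alpha_v\le\rho\qquad\text{for all }v\in V(H).
\end{equation}

For $0\le j\le k$, let $E_j$ be the event that both of the following hold.
\begin{enumerate}
\item Any two distinct non-adjacent vertices of $L_1\cup\dots\cup L_j$ have separated images.
\item For all $i\le j$ and $u\in L_i$, the vertex $\phi(u)$ is separated from $x_{i+2},\dots,x_{k+1}$.
\end{enumerate}
We prove by induction that $\PP(E_j)\ge\gamma_j$.
This is trivial for $j=0$.
Let $j\ge1$, and write $\gamma=\gamma_{j-1}$ and $\sigma=\gamma/(4h)$.
Note that
\begin{equation}\label{eq:sigma}
\sigma\theta^{2h}\ge3h\rho=\frac{3ht}{m}.
\end{equation}

\smallskip
\emph{The layers up to $j-2$.}
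Let $A$ be the set of vertices that are separated from all of $\phi(L_1\cup\dots\cup L_{j-2})$.
This set is determined by $F_{j-2}$, and $E_{j-1}$ implies that $x_j\in A$.
For $v\in L_j$, let $\lambda_v$ be the restriction of $\mu_v$ to those vertices of $A$ that are not heavy for $\mu_v$.
Both $A$ and $\lambda_v$ are determined by $D_v$, and $\mu_v(A)\le|\lambda_v|+\alpha_v$.
By the definition of $\mu_v$ and \eqref{eq:rho},
\begin{equation}\label{eq:old}
\PP\bigl(E_{j-1}\text{ and }|\lambda_v|<\sigma\bigr)
\le\PP\bigl(x_j\in A\text{ and }|\lambda_v|<\sigma\bigr)
=\EE\bigl[\mathbf 1_{\{|\lambda_v|<\sigma\}}\,\mu_v(A)\bigr]
\le\sigma+\rho.
\end{equation}

\smallskip
\emph{Layer $j-1$ and the rest of the walk.}
Let $Y_v$ be the list of the vertices $\phi(u)$ with $u\in L_{j-1}\setminus P(v)$, followed by $x_{j+2},\dots,x_{k+1}$.
Its length is at most $|L_{j-1}|+k-j\le h$.
Condition on $D_v$ and $x_j$.
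This fixes $\lambda_v$, as well as $\mu_u$ for every $u\in L_{j-1}$.
Given $F_{j-2}$ and $x_j$, the images of the vertices of $L_{j-1}$ and the vertex $x_{j+1}$ are mutually independent.
So, under our conditioning, the entries $\phi(u)$ of $Y_v$ are still independent with distributions $\mu_u$.
Each later entry is a step of the walk, and its distribution given the previous entries is $m$-spread.

Whenever $|\lambda_v|\ge\sigma$, we may apply Lemma~\ref{lem:avoid}, by \eqref{eq:sigma}.
Averaging over the conditioning and using \eqref{eq:rho}, we get
\begin{equation}\label{eq:recent}
\PP\bigl(|\lambda_v|\ge\sigma\text{ and }|\lambda_v^{Y_v}|<\sigma\theta^h\bigr)\le\frac{ht}{m}+h\rho=2h\rho.
\end{equation}

Let $E'$ be the event that $E_{j-1}$ holds and $|\lambda_v^{Y_v}|\ge\sigma\theta^h$ for every $v\in L_j$.
By the induction hypothesis, \eqref{eq:old} and \eqref{eq:recent},
\[
\PP(E')\ge\gamma-h(\sigma+3h\rho)\ge\frac\gamma2.
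\]

\smallskip
\emph{Layer $j$.}
Condition on $F_{j-1}$ and on the whole walk.
This determines whether $E'$ holds, and it determines all the measures $\lambda_v^{Y_v}$.
Given $F_{j-1}$ and $x_{j+1}$, the rest of the walk is independent of $\phi|_{L_j}$.
Hence the vertices $\phi(v)$, $v\in L_j$, are still independent with distributions $\mu_v$, and $\mu_v\ge\lambda_v^{Y_v}$ pointwise.

Suppose that $E'$ holds.
By \eqref{eq:sigma}, Lemma~\ref{lem:separated} applies to the measures $\lambda_v^{Y_v}$ with $\beta=\sigma\theta^h$ and $\ell=|L_j|\le h$.
So, with conditional probability at least $(\sigma\theta^{2h}/2)^h$, the vertices $\phi(v)$ are pairwise separated and each lies in the support of its measure $\lambda_v^{Y_v}$.
In that case each $\phi(v)$ lies in $A$ and is separated from all of $Y_v$, so $E_j$ holds.
Therefore
\[
\PP(E_j)\ge\frac\gamma2\left(\frac{\sigma\theta^{2h}}2\right)^h=\gamma_j,
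\]
which completes the induction.

In particular, $E_k$ has positive probability.
By Lemma~\ref{lem:hom}, there is an outcome in which $\phi$ sends edges of $H$ to edges of $G$ and all other pairs to separated pairs.
Its image is a copy of $H$ in $G$ that is induced in $\Gamma$.
\end{proof}

For the hypercube we need two known results.
The first strengthens the sparseness of a graph that excludes an induced bipartite graph.

\begin{lemma}[Lemma 3.1, \cite{DGLLS}]\label{lem:bootstrap}
For every bipartite graph $H$ and all $c,\varepsilon>0$, there is $b\ge1$ such that every $(c,t)$-sparse graph without an induced copy of $H$ is $(1-\varepsilon,bt)$-sparse.
\end{lemma}

The second is a form of the Erd\H{o}s--Simonovits regularisation lemma.

\begin{lemma}[see Lemma 3.2, \cite{JY}]\label{lem:regular}
For every $0<\kappa<1$, there are $C_0$ and $K$ such that the following holds for all $C\ge C_0$.
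Every $n$-vertex graph with at least $Cn^{2-\kappa}$ edges has a non-empty $K$-almost-regular subgraph $G$ with $e(G)\ge\frac C4v(G)^{2-\kappa}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $M=2^{d-1}$, $\kappa=\frac{M-1}{(d-1)M}$ and $\varepsilon=4^{-d}$.
Let $C$ be large in terms of $d$ and $s$.
Suppose that $\Gamma$ is $K_{s,s}$-free, has $n$ vertices and at least $Cn^{2-\kappa}$ edges, and contains no induced $Q_d$.
By Lemma~\ref{lem:bootstrap}, $\Gamma$ is $(1-\varepsilon,t)$-sparse for an integer $t=t(d,s)$.
The edge bound forces $n\ge C$, so we may assume that $n\ge t$.

Take $G\subseteq\Gamma$ from Lemma~\ref{lem:regular}, with $N$ vertices and $\pi N^2/2$ edges.
Then $\pi\ge\frac C2N^{-\kappa}$.
Let $\psi$ be a uniformly random homomorphism from $Q_d$ to $G$.
By Lemma~\ref{lem:collision},
\[
q^{4^{d-2}}\le K^M(2/C)^{(d-1)M},
\]
so $(2t+1)q\le\varepsilon$ when $C$ is large enough.

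Let $u,v$ be distinct non-adjacent vertices of $Q_d$.
They differ in some two coordinates, and hence lie on opposite sides of one of the two reflections in these coordinates.
Given the values of $\psi$ on its mirror, $\psi(u)$ and $\psi(v)$ are independent.
Denote their conditional distributions by $\lambda_u$ and $\lambda_v$.
Each of $u$ and $v$ is at distance two from its own reflection, so
\[
\EE\sum_a\lambda_u(a)^2=\EE\sum_a\lambda_v(a)^2=q.
\]
It follows that $\PP(\psi(u)=\psi(v))=\EE\sum_a\lambda_u(a)\lambda_v(a)\le q$.
It also follows that the vertices $a$ with $\lambda_u(a)>1/t$ have expected total mass at most $tq$, and likewise for $\lambda_v$.
Discarding them and applying Lemma~\ref{lem:bilinear}, we find that $\psi(u)$ and $\psi(v)$ are adjacent in $\Gamma$ with probability at most $\varepsilon+2tq$.

Thus $\psi(u)$ and $\psi(v)$ fail to be separated with probability at most $2\varepsilon$.
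There are fewer than $4^d/2$ such pairs, so with positive probability all of them have separated images.
This gives an induced $Q_d$ in $\Gamma$, a contradiction.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:layered} answers Problem~\ref{problem} for layered graphs, and the general case remains open.
The layering is used in \eqref{eq:joint}, where the measures $\nu_u$ of all parents of a vertex are fixed before the step to $x_j$ is taken.
If an edge skips layers, then $x_j$ has to be adjacent to a vertex of an earlier layer, on which these measures may depend.
Our argument does not control that dependence.

For $r$-layered graphs, the best exponent that is valid for all $H$ and $s$ lies between $2-1/r$ and $2-1/(r+2)$.
It would be interesting to determine it exactly, and to know whether it is the same for induced and for ordinary copies.

\end{document}
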